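\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\rsc}{\rho_{sc}}

\begin{document}

\title{Chaos, perturbation strength and the accuracy of the Breit-Wigner law in quantum maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local density of states (LDOS) records how a perturbation spreads the eigenstates of a quantum system. A semiclassical theory that treats the dynamics as random predicts a Breit-Wigner LDOS at every perturbation strength, and simulations of quantum maps support it when the chaos or the perturbation is strong. Here we prove this prediction in the semiclassical limit and determine the size of its error. For perturbed cat maps, the ratio of the LDOS to the Breit-Wigner curve tends to one as the Lyapunov exponent $\lambda$ grows, uniformly in the frequency and in the strength. Below an explicit threshold strength the error is $O(\exp(-ce^{\lambda}))$. For the usual nonlinear shear, the worst error over all strengths has exact order $e^{-\lambda}$, and this order is reached at the threshold with an Airy profile. For the Harper map with large parameter $k$, the worst error in the cumulative LDOS over all scaled strengths $\chi\ge1$ lies between constant multiples of $k^{-1/2}$ and $k^{-1/2}\ln k$. The upper bounds also control the relative error of the width.
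\end{abstract}

\maketitle

\section{Introduction}

No quantum system is known or controlled exactly. It is therefore important to understand how its stationary states react to a change of the Hamiltonian. This question lies behind the study of irreversibility, of dissipation and of the stability of quantum devices.

The reaction is described by the local density of states (LDOS), or strength function, which goes back to Wigner \cite{wigner}. Let $U$ be a quantum map on a Hilbert space of dimension $N$, and let $U'$ be a perturbed map. Denote their eigenstates by $\psi_i$, $\psi'_j$ and their eigenvalues by $e^{-i\omega_i}$, $e^{-i\omega'_j}$. Averaged over the unperturbed states, the LDOS is the probability distribution on the circle
\begin{equation}
\rho_N(\omega)=\frac1N\sum_{i,j}|\langle\psi'_j|\psi_i\rangle|^2\,\delta(\omega-\omega_i+\omega'_j).
\end{equation}
Its Fourier coefficients $O_N(n)=N^{-1}\mathrm{Tr}(U^{-n}U'^{\,n})$ form the average fidelity amplitude (AFA), a standard measure of the reversibility of quantum motion \cite{gorin}.

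A Lorentzian, or Breit-Wigner, LDOS has been found within a window of strengths in random matrices, atoms and billiards \cite{wigner,flambaum,cohen}. Wisniacki, Ares and Vergini argued that it persists at any strength when the perturbation is localized in phase space \cite{wav}. The same formula was obtained for global perturbations by assuming that the classical motion is completely random \cite{gw,gvw}. Bullo and Wisniacki \cite{bw} tested it numerically on deterministic maps. They found the line shape accurate for strong chaos or strong perturbations, and the width accurate even for mixed dynamics.

The formula is not exact. Numerical and heuristic studies show that the AFA eventually leaves the predicted exponential and can decay as $e^{-\lambda n/2}$ \cite{gvw,grw}. For baker maps, the strength at which this happens was estimated in Ref.~\cite{gvw}. Rigorous results exist for random matrices \cite{ehk}, and for the decay of oscillating averages in a fixed hyperbolic system \cite{dolgopyat,tz}. For the standard map with large parameter $k$, pair correlations of $C^1$ observables are known to be $O(k^{-1/2}+nk^{-3/4})$, and a central limit theorem holds for $n\ll k^{1/4}$ \cite{bdz}. We know of no earlier bound on the error of the Breit-Wigner formula that is uniform in the strength.

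Our purpose is to prove such bounds and to show that their exponents are optimal for the two families of maps of Ref.~\cite{bw}. We take $N\to\infty$ with the map and the scaled strength fixed, which is the regime that the semiclassical formula describes. For cat maps we bound the relative error of the density at every frequency and every strength. We also locate a threshold, proportional to $e^\lambda$, below which the formula is exponentially accurate. For the Harper map we bound the error of the cumulative distribution, without assuming ergodicity or the absence of islands.

Section~\ref{maps} presents the maps. Section~\ref{theory} derives the limiting LDOS and writes it as a Lorentzian corrected by a sum over paths. The theorems are stated and proved in Sec.~\ref{results}, first for the cat map and then for the Harper map. Section~\ref{concl} collects the conclusions and the questions left open.

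\section{Systems: kicked maps on the torus}
\label{maps}

All our systems reduce to a single recursion. Let $V$ be smooth, with $V(y+1)=V(y)+t$ for an integer $t$, and consider
\begin{equation}
y_{j+1}+y_{j-1}=V(y_j)\pmod 1 .
\label{rec}
\end{equation}
This defines an area-preserving map $(y_1,y_2)\mapsto(y_2,y_3)$ of the unit torus. We write $\langle\cdot\rangle$ for the average over a uniformly distributed initial condition. Every pair $(y_j,y_{j+1})$ is then uniformly distributed.

The perturbed cat map is a periodic shear $p\to p+\epsilon(q)$ followed by a matrix $G\in SL(2,\mathbb Z)$ with $g_{12}=1$ and trace $t\ge3$. Eliminating $p$, one finds that the positions obey Eq.~(\ref{rec}) with
\begin{equation}
V(y)=ty+\epsilon(y).
\label{catV}
\end{equation}
For large $t$ the map is Anosov and $\lambda=\ln t+O(1/t)$. We set $2\pi\hbar=1/N$ with $N$ even. The propagator is $U=U_Ge^{iNh(\hat q)}$, where $U_G$ quantizes $G$ and $h'=2\pi\epsilon$ \cite{hannay,matos}. The perturbed propagator is $U'=Ue^{i\chi f(\hat q)}$, and $\chi$ is the scaled strength. The case simulated in Ref.~\cite{bw} is
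\begin{equation}
f(q)=\frac1{2\pi}\Big(\sin2\pi q-\frac12\sin4\pi q\Big),\qquad h=k_0f,
\label{shear}
\end{equation}
with $k_0=0.01$ and $t=3$ or $t=160$. There $\chi=N\delta k$, where $\delta k$ is the change of $k_0$.

The Harper map \cite{harper} has the propagator $U=e^{iNk\cos2\pi\hat q}e^{iNk\cos2\pi\hat p}$, and $U'$ is obtained by replacing $k$ with $k+\chi/N$. Classically $q'=q+k\sin2\pi p$ and $p'=p-k\sin2\pi q'$. The sequence $p,q',-p',-q'',p'',q''',\dots$ obeys Eq.~(\ref{rec}), and the perturbation acts on each of its terms, with
\begin{equation}
V(y)=k\sin2\pi y,\qquad f(y)=\cos2\pi y .
\label{harperV}
\end{equation}
One step of the Harper map thus corresponds to two steps of the recursion.

\section{Semiclassical limit of the LDOS}
\label{theory}

Changing the sign of $\chi$ reflects the limiting LDOS, so we take $\chi>0$. Put $w=e^{i\chi f}$. For the cat map, $U^{-n}U'^{\,n}$ is the ordered product of the operators $U^{-j}w(\hat q)U^j$ with $0\le j<n$. At fixed $n$, Egorov's theorem, the product rule and the trace formula for observables on the torus \cite{bdb,mok} give
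\begin{equation}
\lim_{N\to\infty}O_N(n)=O(n)\equiv\Big\langle\prod_{j=1}^n w(y_j)\Big\rangle .
\label{On}
\end{equation}
This is the dephasing representation \cite{vanicek}. Hence $\rho_N$ converges weakly to a probability distribution $\rho$ with $\int e^{in\omega}d\rho=O(n)$.

The random-dynamics approximation replaces $O(n)$ with $a^n$, where $a=\int_0^1w\,dy=e^{-\Gamma+i\varphi}$. It gives the periodized Lorentzian of Refs.~\cite{wav,gw,bw},
\begin{equation}
\rsc(\omega)=\frac1{2\pi}\,\frac{1-|a|^2}{|1-ae^{-i\omega}|^2}.
\end{equation}
For the Harper map the coefficients of $\rho$ and $\rsc$ are $O(2n)$ and $a^{2n}$.

We measure the error in two ways,
\begin{equation}
E=\max_\omega\Big|\frac{\rho(\omega)}{\rsc(\omega)}-1\Big|,\qquad D=\sup_{I}\,|\rho(I)-\rsc(I)| ,
\end{equation}
where $I$ runs over arcs. The first requires $\rho$ to have a density, and then $D\le E$. Since $\rsc$ is continuous, $D$ is also the limit of the same quantity computed with $\rho_N$.

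As in Ref.~\cite{bw}, the width $\sigma$ is the half-length of the smallest centered arc that carries probability $0.7$. We center the arc at $\varphi$. The integral of $\rsc$ over $\varphi\pm x$ is $(2/\pi)\arctan[\coth(\Gamma/2)\tan(x/2)]$, so
\begin{equation}
\tan\frac\sigma2=\tanh\frac\Gamma2\,\tan\frac{\pi(0.7+\vartheta)}2,\qquad|\vartheta|\le D .
\end{equation}
The semiclassical width $\sigma_{sc}$ has $\vartheta=0$. Therefore $\sigma/\sigma_{sc}=1+O(D)$ whenever $D\le0.1$.

Below, $c$ and $C$ are positive constants that may change from line to line. They never depend on $n$, on $\chi$, or on the large parameter $t$ or $k$. We use two classical estimates. The first is van der Corput's lemma \cite{stein}: if $\Phi'$ is bounded in $C^p$ and $\sum_{j=1}^p|\Phi^{(j)}|\ge c$ on an interval of bounded length, then $|\int e^{i\chi\Phi}|\le C\chi^{-1/p}$. The second is the Erd\H{o}s-Tur\'an inequality, in the form given by Selberg's polynomials \cite{montgomery}: for every integer $M\ge1$,
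\begin{equation}
D\le C\Big[\frac{\max\rsc}M+\sum_{n=1}^M\frac{|O(n)-a^n|}n\Big].
\label{ET}
\end{equation}
Conversely, integration by parts gives $|O(n)-a^n|\le2\pi nD$.

We next expand $O(n)$ in Fourier paths, a method introduced for chaotic diffusion \cite{rrw,cmb}. Allow offsets in the recursion,
\begin{equation}
V(y_j)-y_{j-1}-y_{j+1}=\nu_j,\qquad 2\le j\le n-1 .
\label{offsets}
\end{equation}
The average in Eq.~(\ref{On}) becomes a smooth periodic function of $\bm\nu$. The change of variables $(y_1,y_2,\bm\nu)\to(y_1,\dots,y_n)$ preserves volume, so the Fourier coefficients of this function factorize. Summing its absolutely convergent Fourier series at $\bm\nu=0$, we get
\begin{equation}
O(n)=\sum_{m_2,\dots,m_{n-1}\in\mathbb Z}\ \prod_{j=1}^n b(m_j,m_{j-1}+m_{j+1}),\qquad
b(m,l)=\int_0^1w(y)\,e^{2\pi i[mV(y)-ly]}dy,
\label{paths}
\end{equation}
with $m_0=m_1=m_n=m_{n+1}=0$. Note that $|b|\le1$.

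The weight of a path splits in two wherever $m_j=m_{j+1}=0$. Let $W_n$ be the sum over first-return paths, for which this does not occur at any $1\le j<n$. Then $W_1=a$, $W_2=0$ and
\begin{equation}
W_3=\sum_{m\ne0}b(0,m)^2\,b(m,0).
\label{W3}
\end{equation}
With $W(z)=\sum_nW_nz^n$ we have the renewal equation $\sum_{n\ge0}O(n)z^n=1/[1-W(z)]$, familiar from quantum recurrence \cite{gvww}. If $\sum_n|W_n|<1$, then $\sum_n|O(n)|$ converges and $\rho$ has the continuous density
\begin{equation}
\rho(\omega)=\frac1{2\pi}\,\frac{1-|W(e^{-i\omega})|^2}{|1-W(e^{-i\omega})|^2}.
\label{exact}
\end{equation}
The Lorentzian results from keeping only $W_1$.

\begin{lemma}\label{lemW}
Suppose that every first-return path with $n\ge3$ has a weight of modulus at most $\alpha^2\prod_{j:\,m_j\ne0}\beta(m_j)$. Put $\kappa=\sum_{m\ne0}\beta(m)$. If $\kappa<1/2$ and
\[
\theta\equiv\frac{\alpha^2\kappa}{(1-2\kappa)(1-|a|)}\le\frac1{10},
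\]
then Eq.~(\ref{exact}) holds and $E\le4\theta$.
\end{lemma}

\emph{Proof.} In such a path $m_2\ne0$, $m_{n-1}\neq0$, and successive nonzero entries are separated by at most one zero. There are $2^{p-1}$ patterns with $p$ nonzero entries. Thus
\[
\sum_{n\ge3}|W_n|\le\alpha^2\sum_{p\ge1}2^{p-1}\kappa^p=\theta(1-|a|).
\]
On $|z|=1$ it follows that $|1-W|/|1-az|$ and $(1-|W|^2)/(1-|a|^2)$ both lie in $[1-\theta,1+\theta]$. So $\rho/\rsc$ lies between $(1-\theta)/(1+\theta)^2$ and $(1+\theta)/(1-\theta)^2$. Both differ from $1$ by at most $4\theta$. $\square$

\section{Results}
\label{results}

\subsection{Perturbed cat map}

Let $\epsilon$ and $f$ be real analytic and periodic, with $f$ not constant. Let $r$ be the least integer such that $f',\dots,f^{(r)}$ have no common zero. Let $s$ be the least integer such that $f'',\dots,f^{(s)}$ have no common zero. Then $2\le r\le s$ and $s\ge3$. We define the threshold
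\begin{equation}
\chi_c=\frac{2\pi t}{\max|f'|}.
\end{equation}
A cosine has $r=2$ and $s=3$. The shear of Eq.~(\ref{shear}) has $f'=(1-\cos2\pi q)(1+2\cos2\pi q)$, so $r=s=3$ and $\chi_c=\pi t$.

\begin{theorem}\label{thcat}
Fix $0<\delta\le1/2$ and $0<\eta\le1/(2r)$. There are positive constants $t_0$ and $c_0$ such that, for all $t\ge t_0$ and all $\chi>0$, the LDOS $\rho$ has a continuous density and
\begin{align}
E&\le Ce^{-ct}, && \chi\le(1-\delta)\chi_c, \label{reg1}\\
E&\le C\chi^{-2/r}\big(\chi^{-1/s}+\chi^{1/2}/t\big), && \chi_c/2\le\chi\le c_0t^2, \label{reg2}\\
E&\le C\chi^{\eta-2/r}, && \chi\ge c_0t^2. \label{reg3}
\end{align}
In particular,
\begin{equation}
\sup_{\chi>0}E\le Ct^{-2/r-1/s}.
\label{sup}
\end{equation}
For the shear of Eq.~(\ref{shear}), let $t\to\infty$ with $\zeta=2(\pi t-\chi)/(10\pi^2\chi)^{1/3}$ bounded. Then
\begin{equation}
E=\frac{16\,\Ai(0)^2}{360^{1/3}}\,\frac{|\Ai(\zeta)|}{t}+o(1/t).
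\label{airy}
\end{equation}
For this perturbation, therefore, $c/t\le\sup_\chi E\le C/t$.
\end{theorem}

Equation~(\ref{sup}) follows from the three preceding bounds. Each power of $\chi$ is monotone, so it is enough to evaluate them at $\chi\asymp t$ and $\chi\asymp t^2$ and to use $s\ge r$ and $s\ge3$. We now treat the three ranges in turn. Throughout, $\epsilon$ and $f$ are holomorphic near the strip $|\mathrm{Im}\,y|\le\tau$, and $B$ and $F$ are the maxima of $|\epsilon'|$ and $|f'|$ on that strip.

\subsubsection{Below the threshold}

Moving the contour in Eq.~(\ref{paths}) by $\pm i\tau$ gives
\begin{equation}
|b(m,l)|\le\exp\big\{\tau\big[\chi F+2\pi B|m|-2\pi|tm-l|\big]\big\}.
\label{contour}
\end{equation}
Given $M\ge0$, call a site $j$ \emph{large} if $|m_j|>M$. The sum of $|m_{j-1}|+|m_{j+1}|$ over large sites is at most twice the sum of $|m_j|$ over large sites. Indeed, a bond between two large sites contributes equally to both sides, and a neighbor that is not large has a smaller $|m|$. Hence
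\begin{equation}
\prod_{j\ \rm large}|b(m_j,m_{j-1}+m_{j+1})|\le\prod_{j\ \rm large}\beta_0(m_j),\qquad
\beta_0(m)=e^{\tau[\chi F-2\pi(t-2-B)|m|]}.
\label{large}
\end{equation}

Take $M=0$. The two end factors of a first-return path have the form $b(0,l)$ with $l\ne0$. By Parseval's identity each has squared modulus at most $1-|a|^2$. Lemma~\ref{lemW} therefore applies with $\alpha^2=1-|a|^2$ and $\beta=\beta_0$, and $\theta\le2\kappa/(1-2\kappa)$. We obtain the explicit inequality
\begin{equation}
E\le9\kappa\qquad\text{whenever}\qquad\kappa=\sum_{m\ne0}\beta_0(m)\le\frac1{22}.
\label{explicit}
\end{equation}
The factor $1-|a|$ has cancelled, so this bound remains valid as $\chi\to0$ and the line becomes arbitrarily narrow. Choose $\tau$ so small that $F\le(1+\delta/2)\max|f'|$. For $\chi\le(1-\delta)\chi_c$ we then have $\kappa\le Ce^{-\pi\tau\delta t}$, which proves Eq.~(\ref{reg1}).

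Equation~(\ref{explicit}) can be applied directly to the more chaotic map of Ref.~\cite{bw}, with $t=160$ and $k_0=0.01$. For $\tau=1/(4\pi)$ one has $F\le\cosh\frac12+\cosh1<2.68$ and $B<0.05$. If $\chi\le160$, then $\beta_0(m)\le e^{34.2-78.9|m|}$, and so
\begin{equation}
E<10^{-18}\qquad(t=160,\ 0<\chi\le160).
\end{equation}
All the line shapes reported there for this map lie in this range, well below $\chi_c\approx503$.

\subsubsection{At and above the threshold}

Let $\chi_c/2\le\chi\le c_0t^2$ and take $M=F\chi/t$, so that $M\ge1$. For large $t$, we have $\beta_0(m)\le e^{-\tau t|m|}$ when $|m|>M$.

Consider a site that is not large and has no large neighbor. Its factor has $|m|\le M$ and $|l|\le2M$, and it equals $\int_0^1e^{i\chi\Phi}dy$ with
\[
\Phi(y)=f(y)+\xi_my+\frac{2\pi}{\chi}\,[m\epsilon(y)-ly],\qquad\xi_m=\frac{2\pi tm}{\chi}.
\]
Here $|\xi_m|\le2\pi F$, and each derivative of the last term is $O(1/t)$. Van der Corput's lemma gives
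\begin{equation}
|b(0,l)|\le C\chi^{-1/r},\qquad|b(m,l)|\le C\chi^{-1/s}.
\label{vdc}
\end{equation}

The second bound can be improved away from caustics. Let $Z$ be the finite set of values of $-f'$ at the zeros of $f''$, and let $d_m$ be the distance from $\xi_m$ to $Z$. Taylor expansion at those zeros shows that $\mathrm{dist}(-f'(y),Z)\le C|f''(y)|$. Hence $|f'+\xi_m|+|f''|\ge cd_m$.

The points $\xi_m$ have spacing $h_0=2\pi t/\chi\ge2\pi/(c_0t)$. If $c_0$ is small and $d_m\ge h_0$, the $O(1/t)$ terms can be absorbed, and $|\Phi'|+|\Phi''|\ge c'd_m$. Cut $[0,1]$ where $\Phi''$ equals $0$ or $\pm c'd_m/2$. The number of pieces is bounded by Rolle's theorem, because the zeros of $f'''$ have finite order. On each piece either $|\Phi''|\ge c'd_m/2$, or $\Phi'$ is monotone with $|\Phi'|\ge c'd_m/2$. The first and second derivative tests \cite{stein} then give $|b(m,l)|\le C(\chi d_m)^{-1/2}$.

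Accordingly we set $\alpha=C\chi^{-1/r}$ and
\[
\beta(m)=\begin{cases}C\chi^{-1/s},&|m|\le M,\ d_m<h_0,\\ C(\chi d_m)^{-1/2},&|m|\le M,\ d_m\ge h_0,\\ \chi\,e^{-\tau t|m|},&|m|>M .\end{cases}
\]
We choose $C$ so large that $\alpha$ and the first two values are at least $\chi^{-1/2}$. Interior sites with $m_j=0$ are bounded by $1$. The other non-large neighbors of a large site are also bounded by $1$, which exceeds their allotted $\alpha$ or $\beta$ by a factor of at most $\chi^{1/2}$. The factor $\chi$ in the last line pays for two such neighbors. With Eq.~(\ref{large}), this verifies the path bound in Lemma~\ref{lemW}.

At most $2|Z|$ values of $m$ have $d_m<h_0$. Therefore
\[
\kappa\le C\chi^{-1/s}+C\sum_{1\le j\le2M}(\chi jh_0)^{-1/2}+C\chi e^{-\tau F\chi}\le C\big(\chi^{-1/s}+\chi^{1/2}/t\big),
\]
with $C$ independent of $c_0$. This is small if $c_0$ is small and $t$ is large, and then also $|a|\le1/2$. Lemma~\ref{lemW} gives Eq.~(\ref{reg2}).

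We now specialize to Eq.~(\ref{shear}) with $\zeta$ bounded. Here $\alpha$, $\kappa$ and $a$ are all $O(t^{-1/3})$. A first-return path with $n\ge4$ has at least two nonzero entries, so $\sum_{n\ge4}|W_n|\le C\alpha^2\kappa^2=O(t^{-4/3})$. Expanding Eq.~(\ref{exact}), we find
\begin{equation}
\frac{\rho(\omega)}{\rsc(\omega)}=1+2\,\mathrm{Re}\big(W_3e^{-3i\omega}\big)+O(t^{-4/3}).
\label{third}
\end{equation}

The derivative $f'$ ranges over $[-2,9/8]$. In Eq.~(\ref{W3}), the terms with $|m|\ge2$ are exponentially small by Eq.~(\ref{contour}) with small $\tau$. The phase $\chi f+2\pi mty$ has no stationary point for $m=-1$, so $b(-1,0)=O(1/t)$. Only $m=1$ contributes at leading order.

The integral $b(0,1)$ is dominated by the degenerate point $y=0$, where $f\simeq2\pi^2y^3$. The integral $b(1,0)$ is dominated by $y=1/2$, where $f(\frac12+x)\simeq-2x+\frac{10}3\pi^2x^3$. The uniform Airy approximation gives
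\[
|b(0,1)|=\frac{2\pi\,\Ai(0)}{(6\pi^2\chi)^{1/3}}+o(t^{-1/3}),\qquad
|b(1,0)|=\frac{2\pi\,|\Ai(\zeta)|}{(10\pi^2\chi)^{1/3}}+o(t^{-1/3}).
\]
With $\chi\sim\pi t$, Eq.~(\ref{third}) becomes Eq.~(\ref{airy}). Thus the first departure from the Lorentzian is a third harmonic, produced by a revival of the AFA at $n=3$. The point $y=0$ also dominates $a$, so $\Gamma=\frac13\ln\chi+O(1)$ at large $\chi$. This corrects the asymptotic value $\frac12\ln\chi$ given in Ref.~\cite{bw}.

\subsubsection{Very strong perturbations}

For $\chi\ge c_0t^2$ we no longer control the path series, and we work with orbits instead. We shall prove
\begin{align}
|O(n)|&\le C\chi^{-2/r},&&n\ge2,\label{short}\\
|O(n)|&\le C/(n^2\chi),&&n\ge\chi^\eta.\label{long}
\end{align}
Together they give $\sum_{n\ge2}|O(n)|\le C\chi^{\eta-2/r}$. Since $O(1)=a$ and $|a|\le C\chi^{-1/r}$, Eq.~(\ref{reg3}) follows. As $O(2)=a^2$, we may assume $n\ge3$.

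Prescribe the end points $y_1=u$ and $y_n=v$, and solve Eq.~(\ref{offsets}) with real offsets and without reducing modulo $1$. For $u,v$ in the strip, the iteration $y_j\mapsto[y_{j-1}+y_{j+1}+\nu_j-\epsilon(y_j)]/t$ preserves the strip and contracts the maximum norm. So there is a unique solution, holomorphic in $u,v$ and real for real data.

Let $H$ be the tridiagonal matrix with diagonal $V'(y_2),\dots,V'(y_{n-1})$ and off-diagonal entries $-1$, and let $\G=H^{-1}$. With $\partial_i=\partial/\partial\nu_i$ we have $\partial_iy_l=\G_{li}$. On the interior points, $\partial_u$ and $\partial_v$ act as $\partial_2$ and $\partial_{n-1}$. The Neumann series gives
\begin{equation}
|\G_{ij}|\le(4/t)^{|i-j|+1},\qquad\G_{ii}=1/t+O(t^{-2}).
\label{green}
\end{equation}
For real data its terms are nonnegative, so also $\G_{ij}\ge(2t)^{-|i-j|-1}$.

Put $S=\sum_{j=1}^nf(y_j)$ and $\J=\partial y_2/\partial v=1/\det H$. The end points of the integer solutions of $z_{j+1}+z_{j-1}=tz_j$ form a sublattice $\Lambda$ of $\mathbb Z^2$. The map $(u,v)\mapsto(y_1,y_2)$ is a diffeomorphism from $\mathbb R^2/\Lambda$ to the unit torus, with Jacobian $\J$. Integer offsets disappear modulo $1$. Hence, for \emph{every} integer vector $\bm\nu$,
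\begin{equation}
O(n)=\int_{\mathbb R^2/\Lambda}\J e^{i\chi S}\,du\,dv,\qquad\int_{\mathbb R^2/\Lambda}\J\,du\,dv=1 .
\label{ends}
\end{equation}
Differentiation gives
\begin{gather}
\partial_iS=\sum_lf'(y_l)\G_{li}=O(1/t),\qquad
\partial_i\ln\J=-\sum_l\G_{ll}\,\epsilon''(y_l)\,\G_{li}=O(t^{-2}),\label{first}\\
\partial_i\partial_jS=\sum_l\Big[f''(y_l)-\epsilon''(y_l)\sum_{l'}\G_{ll'}f'(y_{l'})\Big]\G_{li}\G_{lj}.\label{second}
\end{gather}
Similarly, $\partial_i\partial_j\ln\J$ is a sum of chains of entries of $\G$ that join $i$ to $j$. By Eq.~(\ref{green}), both mixed derivatives are $O(t^{-2}2^{-|i-j|})$.

\emph{Proof of Eq.~(\ref{short}).} We use Karpushkin's theorem \cite{karpushkin,greenblatt}. Let $\Phi_0$ be real analytic near a point of $\mathbb R^2$. Suppose that $\int e^{i\chi\Phi_0}A=O(\chi^{-\gamma_0})$ for every smooth $A$ supported near that point. Then, given a small complex ball around the point, there are a real neighborhood, an integer $p$ and constants $C,\varepsilon_0>0$ such that
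\[
\Big|\int e^{i\chi(\Phi_0+R)}A\Big|\le C\|A\|_{C^p}\,\chi^{-\gamma_0}\qquad(\chi\ge1).
\]
This holds for all $A$ supported in the neighborhood and all $R$ that are holomorphic on the ball, real on real points and bounded by $\varepsilon_0$.

The hypothesis holds for $\Phi_0=f(u)+f(v)$ with $\gamma_0=2/r$. To see this, integrate by parts once in each variable and apply van der Corput's lemma to the primitives of $e^{i\chi f}$.

Take $\bm\nu=0$. By Eq.~(\ref{first}), $S-\Phi_0$ equals a real constant plus $O(1/t)$ on each such ball, uniformly in $n$. By the same equation and Cauchy's estimates, $\|\J\|_{C^p}\le C\min\J$ on the real neighborhood. Cover the unit torus by finitely many of these neighborhoods, and lift a subordinate partition of unity to $\mathbb R^2/\Lambda$. Each lifted patch contributes at most $C\chi^{-2/r}\min\J$ to $O(n)$. The minima add up to at most $C\int\J=C$, which proves Eq.~(\ref{short}).

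\emph{Proof of Eq.~(\ref{long}).} We average Eq.~(\ref{ends}) over integer offsets. As in Dolgopyat's method \cite{dolgopyat}, cancellation arises because $S$ is not the sum of a function of the past and a function of the future. We first obtain a gain from one block of sites and then combine many blocks.

Fix real $u,v$ and a block $i,\dots,j$ of $L\ge2$ interior sites. Let $\bm\nu$ be uniformly distributed in $\{0,\dots,2t-1\}^L$ on the block and zero elsewhere, and denote this average by $\mathbb E$. Put
\[
Q(\bm\nu)=\frac{\J(\bm\nu)\,e^{i\chi S(\bm\nu)}}{\J(0)\,e^{i\chi S(0)}} .
\]
By Eq.~(\ref{first}), $e^{-L}\le|Q|\le e^L$. We claim that, for a suitable $L\le C\ln\chi/\ln t$,
\begin{equation}
|\mathbb EQ|\le(1-\gamma)\,\mathbb E|Q|,\qquad\gamma=K_1^{-L},
\label{gain}
\end{equation}
where the constant $K_1$ depends only on $f$ and $\epsilon$.

Choose an interval $I$ of the circle on which $f''\ge c$. By Eq.~(\ref{green}), $y_l(\bm\nu)=y_l(0)+\nu_l/t+O(1/t)$. At least $(ct)^L$ vectors in $\{0,\dots,t-1\}^L$ place every $y_l(0)+\nu_l/t$ of the block in the middle third of $I$. Starting from such a vector, increase $\nu_i$ by up to $c_2t$, where $c_2=|I|/6$, and increase $\nu_j$ by up to $1$. Throughout this rectangle, all the $y_l$ of the block stay in $I$.

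The inverse of a tridiagonal matrix satisfies $\G_{il}\G_{lj}=\G_{ll}\G_{ij}$ for $i\le l\le j$. So the sites of the block contribute between $cL\G_{ij}/t$ and $CL\G_{ij}/t$ to Eq.~(\ref{second}). For $l<i$ the same identity gives $\G_{li}\G_{lj}=\G_{ij}\G_{li}^2/\G_{ii}$, and likewise for $l>j$. These sites contribute only $O(\G_{ij}/t^3)$. Hence, on the rectangle and for a constant $K>1$,
\[
K^{-L}t^{-L-1}\le\partial_i\partial_jS\le K^Lt^{-L-1}.
\]

Let $L\ge2$ be the least integer with $Y\equiv\chi K^Lt^{-L-1}\le1$. Then $L\le C\ln\chi/\ln t$. Moreover $Y\ge c/t$, by minimality if $L>2$ and because $\chi\ge c_0t^2$ if $L=2$. The integer $p=\min(\lfloor1/Y\rfloor,\lfloor c_2t\rfloor)$ thus satisfies $c\le pY\le1$. On the rectangle with sides $p$ and $1$, the alternating sum of the four corner values of $\chi S$ lies in $[cK^{-2L},1]$.

It follows that at one corner at least, $\arg Q$ differs from $\arg\mathbb EQ$ by $cK^{-2L}/4$ or more, modulo $2\pi$. Each vector is a corner of at most four rectangles, so this happens with probability at least $c^L$. Now
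\[
\mathbb E|Q|-|\mathbb EQ|=\mathbb E\big\{|Q|\,[1-\cos(\arg Q-\arg\mathbb EQ)]\big\},
\]
and the bounds on $|Q|$ give Eq.~(\ref{gain}). (If $\mathbb EQ=0$ there is nothing to prove.)

For $t\ge t_0$ and $n\ge\chi^\eta$ we have $\gamma\ge\chi^{-\eta/2}\ge n^{-1/2}$. Place blocks separated by gaps of length $d=\lceil\log_2(n^3\chi^2)\rceil$. At least $cn/\ln n$ of them fit. Choose their offsets independently. The bound on the mixed derivatives shows that the increments of $S$ and $\ln\J$ are additive over the blocks, up to $O(n2^{-d})$. Hence
\[
\J(\bm\nu)e^{i\chi S(\bm\nu)}=\J(0)e^{i\chi S(0)}\prod_{\rm blocks}Q\ \Big[1+O\Big(\frac1{n^2\chi}\Big)\Big].
\]
Taking moduli, averaging, and using the second identity in Eq.~(\ref{ends}), we get $\int\J(0)\prod\mathbb E|Q|\le C$. The first identity and Eq.~(\ref{gain}) then give
\[
|O(n)|\le C\exp(-c\sqrt n/\ln n)+C/(n^2\chi).
\]
The first term is at most $Cn^{-2-1/\eta}\le C/(n^2\chi)$. This proves Eq.~(\ref{long}) and completes the proof of Theorem~\ref{thcat}. $\square$

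\subsection{Harper map}

The preceding proof needs $|V'|$ to be large everywhere, which fails for the Harper and standard maps. The standard map has islands for many large parameters \cite{duarte}. It has recently been shown to have positive metric entropy \cite{openai,slijepcevic}, but we shall not need this. We consider the family
\begin{equation}
V(y)=ty+kg(y),
\end{equation}
where $t$ is now a fixed integer and $k$ is large. The periodic functions $f$ and $g$ are smooth and have nondegenerate critical points. Put $\chi_*=\min(1,\chi)$.

\begin{theorem}\label{thharper}
For all sufficiently large $k$, all $\chi>0$ and all $n\ge1$,
\begin{gather}
|O(n)-a^n|\le\frac C{\chi_*}\Big(\frac1{\sqrt k}+\frac nk\Big),\label{Hn}\\
D\le\frac C{\sqrt k}\Big(\frac{\ln k}{\chi_*}+\frac1{\chi_*^{3/2}}\Big).\label{HD}
\end{gather}
The second bound also holds for the LDOS of the Harper map. For that map and all sufficiently large $k$,
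\begin{equation}
\frac c{\sqrt k}\le\sup_{\chi\ge1}D\le\frac{C\ln k}{\sqrt k}.
\label{Hsharp}
\end{equation}
\end{theorem}

\subsubsection{Upper bounds}

As in Ref.~\cite{bdz}, we discard orbits that come close to the critical points of $V$. We then integrate by parts along the expanding direction, which gives estimates that are uniform in $\chi$.

Fix $n$ and count time backwards, $x_j=y_{n-j}$. We use $(x_0,x_1)$ as coordinates on the torus. Put $\Lambda_1=\Lambda_2=\sqrt k$ and $\Lambda_j=3$ for $j\ge3$. Take a smooth $\phi$ with values in $[0,1]$, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Define
\[
\Psi=\prod_{j=1}^n\phi\big(V'(x_j)/\Lambda_j\big).
\]
Each $x_j$ is uniformly distributed and $g'$ has simple zeros, so
\begin{equation}
\langle1-\Psi\rangle\le C(k^{-1/2}+n/k).
\label{bad}
\end{equation}

Near the support of $\Psi$, define $u_{n+1}=0$, $u_j=1/[V'(x_j)-u_{j+1}]$ and $A_j=u_1\cdots u_j$. Downward induction gives $|u_j|\le1/2$ and $|u_1|,|u_2|\le2/\sqrt k$. Hence $|A_1|\le2/\sqrt k$, and $|A_j|\le C2^{-j}/k$ for $j\ge2$. By the linearized recursion, the vector field
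\[
X=\partial_{x_0}+u_1\partial_{x_1}
\]
satisfies $Xx_j=A_j$ for $1\le j\le n$, and $Xx_{n+1}=0$.

From $Xu_j=-u_j^2[V''(x_j)A_j-Xu_{j+1}]$, a second downward induction gives $|Xu_j|\le Cku_j^2|A_j|$. It follows that $\sum_j|Xu_j/u_j|\le C$, and so $|XA_j|\le C|A_j|$.

The Wronskian of the linearized recursion is constant, which gives $\partial x_{n+1}/\partial x_1=1/A_n$. Thus $X/A_n$ is the Hamiltonian vector field of $x_{n+1}$ and has zero divergence. Consequently
\begin{equation}
|\mathrm{div}X|=|XA_n/A_n|\le C,\qquad|X\Psi|\le Ck\sum_j|A_j|/\Lambda_j\le C .
\label{div}
\end{equation}

\begin{lemma}\label{lemibp}
Let $P$ be a function on the circle with $\|P\|_{C^2}\le C$ and $|P|+|P'|\ge c$. Let $\Phi$ be a real phase and let $\mu,\Delta>0$. Suppose that on the support of $\Psi$
\[
|X\Phi-\mu P(x_0)|\le C_1\mu\Delta,\qquad|X^2\Phi|\le C_1\mu .
\]
Then $|\langle\Psi e^{i\Phi}\rangle|\le C[\Delta+1/(\mu\Delta)]$.
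\end{lemma}

\emph{Proof.} Insert the factor $\phi_1=\phi\big(P(x_0)/(2C_1\Delta)\big)$. This changes the average by $O(\Delta)$. On the remaining support $|X\Phi|\ge\mu|P|/2$ and $|X\phi_1|\le C/|P|$. Integration by parts bounds the new average by
\[
\Big\langle\Big|\mathrm{div}\Big(\frac{\Psi\phi_1}{X\Phi}\,X\Big)\Big|\Big\rangle\le\frac C\mu\int_{|P|\ge2C_1\Delta}\frac{dx_0}{P(x_0)^2}\le\frac C{\mu\Delta},
\]
where we used Eq.~(\ref{div}). $\square$

Suppose first that $\chi\le c_1k$, with $c_1$ small. Since $y_{n+1}=V(x_0)-x_1$,
\[
O(n+1)-aO(n)=\Big\langle\prod_{j=0}^{n-1}w(x_j)\,\big[w(V(x_0)-x_1)-a\big]\Big\rangle .
\]
The last factor is $O(\chi_*)$, so by Eq.~(\ref{bad}) inserting $\Psi$ costs at most $C\chi_*(k^{-1/2}+n/k)$. We then expand that factor in the Fourier coefficients $w_l=b(0,l)$ with $l\ne0$. The resulting phases are $\Phi_l=\chi\sum_{j=0}^{n-1}f(x_j)+2\pi l[V(x_0)-x_1]$, and
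\[
X\Phi_l=2\pi lkg'(x_0)+\chi f'(x_0)+O\big(|l|+\chi k^{-1/2}\big),\qquad|X^2\Phi_l|\le C|l|k .
\]
Lemma~\ref{lemibp} applies with $\mu=|l|k$, $P=2\pi\,\mathrm{sgn}(l)g'+(\chi/\mu)f'$ and $\Delta=\mu^{-1/2}+k^{-1}$. It gives
\[
|\langle\Psi e^{i\Phi_l}\rangle|\le C\big[(|l|k)^{-1/2}+k^{-1}\big].
\]

To sum over $l$ we use
\[
\sum_{l\ne0}|w_l|\,|l|^{-1/2}\le C\chi_*,\qquad\sum_{l\ne0}|w_l|\le C\min(\chi,\chi^{1/2}).
\]
For $\chi\le1$, both follow from the Cauchy-Schwarz inequality and $\sum_l l^2|w_l|^2\le C\chi^2$. For $\chi\ge1$ the same argument handles $|l|>c\chi$. For $|l|\le c\chi$, van der Corput's lemma gives $|w_l|\le C\chi^{-1/2}$, which handles the rest. Altogether,
\[
|O(n+1)-aO(n)|\le C\chi_*(k^{-1/2}+n/k).
\]
We also have $1-|a|\ge c\chi_*^2$. This holds near $\chi=0$ by Taylor expansion, and elsewhere because $|a|<1$ and $a\to0$ as $\chi\to\infty$. Summing the geometric series gives Eq.~(\ref{Hn}).

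If instead $\chi>c_1k$, we apply Lemma~\ref{lemibp} directly to $\Phi=\chi\sum_{j=0}^{n-1}f(x_j)$, with $\mu=\chi$, $P=f'$ and $\Delta=k^{-1/2}$. With Eq.~(\ref{bad}) this gives $|O(n)|\le C(k^{-1/2}+n/k)$. Since $|a|\le Ck^{-1/2}$, Eq.~(\ref{Hn}) holds in this case too.

Finally $\max\rsc\le C/\chi_*^2$. Equation~(\ref{ET}) with $M=\lceil(k/\chi_*)^{1/2}\rceil$ gives Eq.~(\ref{HD}). Replacing $n$ with $2n$ in Eq.~(\ref{Hn}) gives the same bound for the Harper map.

\subsubsection{Lower bound}

For Eq.~(\ref{harperV}) the path weights are Bessel functions. We have $b(0,l)=i^lJ_l(\chi)$ and $b(m,0)=J_0(R_m)$, where $R_m=[\chi^2+(2\pi mk)^2]^{1/2}$. Let $1\le\chi\le2$. For $m\ne0$, stationary phase gives $|b(m,l)|\le C(1+|l|)k^{-1/2}$. Both interior factors of a path contributing to $W_4$ are of this kind, and the end factors decay rapidly. Hence $W_4=O(1/k)$.

The renewal equation gives $O(4)=a^4+2aW_3+W_4$. Inserting the asymptotic form of $J_0$ in Eq.~(\ref{W3}), we obtain
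\begin{equation}
O(4)-a^4=\frac{4J_0(\chi)}{\pi\sqrt k}\sum_{m\ge1}\frac{(-1)^m}{\sqrt m}\,J_m(\chi)^2\cos\Big(2\pi mk-\frac\pi4\Big)+O(1/k).
\end{equation}
This is the analogue for the LDOS of the oscillating correction to chaotic diffusion \cite{rrw}.

The cosines with $m=1$ and $m=2$ never vanish together, and the functions $J_m^2$ vanish to different orders at $\chi=0$. So for each $k$ the coefficient of $k^{-1/2}$ is a nonzero entire function of $\chi$. Its maximum modulus on $[1,2]$ is positive, continuous and periodic in $k$, and is therefore bounded below. Since $O(4)$ is the second Fourier coefficient of the Harper LDOS, $D\ge|O(4)-a^4|/4\pi$. This completes the proof of Theorem~\ref{thharper}. $\square$

\subsubsection{Mixed dynamics at a fixed parameter}

Reference~\cite{bw} also considers the Harper map at $k=0.3$, where the islands are large. Without a large parameter we obtain no rate, but the two extremes of $\chi$ can still be settled. The second part below restates for the LDOS the known role of time-averaged perturbations in nonergodic systems \cite{gorin}.

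\begin{proposition}\label{propmixed}
Let $V$ and $f$ be real analytic, with $f$ not constant.

(a) If the map has a hyperbolic periodic orbit, then $D\to0$ as $\chi\to\infty$.

(b) Let $\bar f$ be the time average of $f$ along an orbit. Then $\liminf_{\chi\to0}D$ is at least the area of the set where $\bar f\ne\int_0^1f$.
\end{proposition}

\emph{Proof.} (a) Suppose that $\sum_{j=1}^nf(y_j)$ is constant for some $n$. Then $f(y_{n+1})=f(y_1)$ identically. So $f(y_1)$ is constant along both the stable and the unstable curve of the periodic point. Both curves would then lie in a line $y_1=\text{const}$, although they are transverse. Each such sum is therefore a nonconstant analytic function, and its distribution has a density. By the Riemann-Lebesgue lemma, $O(n)\to0$ for each $n\ge1$. Now use Eq.~(\ref{ET}).

(b) Since $\int(1-\cos\omega)\,d\rho=1-\mathrm{Re}\,a\le C\chi^2$, the distribution $\rho$ concentrates at $\omega=0$. For $x>0$ and $n=\lfloor x/\chi\rfloor$, it follows that $\int e^{ix\omega/\chi}d\rho-O(n)\to0$. The ergodic theorem gives $O(n)\to\langle e^{ix\bar f}\rangle$, while $a^n\to e^{ix\int f}$. Thus $\omega/\chi$ converges in distribution to $\bar f$ under $\rho$, and to the constant $\int f$ under $\rsc$. Comparing the weights of small intervals around that constant proves the claim. $\square$

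The same proof applies to the Harper LDOS. The hypothesis of part (a) holds there for every $k\ne0$, because the orbit $0,\frac12,0,\frac12,\dots$ has a monodromy matrix of trace $-2-4\pi^2k^2$. So the line shape and the width become correct at strong perturbation however large the islands are. Part (b) shows that a lower limit on $\chi$ is unavoidable whenever islands bias the time average.

\section{Conclusions}
\label{concl}

We have proved the Breit-Wigner law for the limiting LDOS of strongly chaotic cat and Harper maps, and found the order of its worst error. The only unproved step of the semiclassical theory was that successive points of an orbit can be treated as independent. Our bounds replace that assumption.

For cat maps the law holds at every frequency and every strength, with a relative error $O(e^{-(2/r+1/s)\lambda})$. The error is not monotone in the strength. It is exponentially small in $e^\lambda$ below $\chi_c$, and it tends to zero again for very strong perturbations. For the usual shear it reaches its worst order, $e^{-\lambda}$, at the threshold itself. The Airy profile of Eq.~(\ref{airy}) and the third harmonic of Eq.~(\ref{third}) are predictions without free parameters. For the Harper map, the critical points of the kick produce a larger error, of order $k^{-1/2}$ up to a logarithm, which is already present at $\chi\approx1$.

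Several questions remain. Our results concern $N\to\infty$ at fixed parameters and do not describe finite-size effects. The rates require a large $t$ or $k$, so the cases $t=3$ and $k=0.3$ are covered only by Proposition~\ref{propmixed}. We do not know whether the logarithm in Eq.~(\ref{Hsharp}) is needed. Local perturbations with sharp edges, and billiards, would require estimates that do not rely on smoothness.

\end{document}
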